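\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Add}{Add}

\title{Amalgamation and superstability in abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that Grossberg's conjecture on the Hanf number for amalgamation holds for abstract elementary classes of modules. In such a class $\K$, amalgamation and joint embedding transfer downward to $\beth_{(2^{\LS(\K)})^+}$, and no model of that size or larger is maximal.

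We then describe the limit models of an arbitrary abstract elementary class of modules with amalgamation, joint embedding, and no maximal models. Sufficiently saturated models are direct summands of all their extensions, and the class is superstable if and only if the quotients of such models have perfect decompositions. No closure properties, tameness, or large cardinals are assumed.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C45, 03C60, 03C75, 16D70.}}

\section{Introduction}

An \emph{abstract elementary class (AEC) of modules} is an AEC whose models are left modules over a fixed ring. Mazari-Armida has analysed several of them, including all modules with embeddings or pure embeddings \cite{m1}, flat modules \cite{m2}, and Martsinkovsky-Russell torsion modules \cite{tor}. In each case the long limit models are injective relative to the class, and superstability is an algebraic finiteness condition. The most general result of this kind that we know is due to Mazari-Armida and Rosick\'y \cite{mr}. It treats embeddings, $RD$-embeddings, and pure embeddings, on classes closed under direct sums and under the corresponding submodules and quotients. In this paper we show that the same picture holds in \emph{every} AEC of modules with amalgamation, and that amalgamation itself has a Hanf number.

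The obstacle is that an arbitrary AEC of modules $\K=(K,\lea)$ comes with no algebraic constructions. It need not be closed under direct sums or pushouts, and $\lea$ need not be given by $pp$-formulas \cite{hmp}. Our first result supplies one construction that is always available. Let $\kappa\geq \LS(\K)$ and $H=\beth_{(2^\kappa)^+}$.

\textbf{Theorem \ref{dup}.} \textit{Every $N\in K$ has a submodule $P$ of cardinality less than $H$ such that $N\lea N\oplus (N/P)^{(J)}$ for every set $J$.}

Grossberg conjectured that there is a cardinal, depending only on $\kappa$, such that amalgamation in that cardinal implies amalgamation in all larger ones \cite[9.3]{gro}. Baldwin and Boney obtained this from a strongly compact cardinal above $\kappa$ \cite{bb}. For modules no large cardinal is needed.

\textbf{Theorem \ref{down} and Corollary \ref{hanf}.} \textit{Let $\K$ be an AEC of modules with $\LS(\K)\leq\kappa$.
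\begin{enumerate}
\item No model of cardinality at least $H$ is maximal.
\item If $H\leq\mu\leq\lambda$ and $\K$ has amalgamation in $\lambda$, then it has amalgamation in $\mu$.
\item There is a cardinal $\mu(\kappa)$, independent of $\K$ and of the ring, such that amalgamation in one cardinal $\lambda\geq\mu(\kappa)$ implies amalgamation in every cardinal $\lambda\geq H$.
\end{enumerate}
Items (2) and (3) also hold for joint embedding.}

General AECs behave differently. They can have maximal models cofinally below the first measurable cardinal \cite{bs}, and joint embedding can both hold and fail cofinally below it \cite{bos}.

Now suppose that $\K$ has amalgamation, joint embedding, and no maximal models. Call a model \emph{$\K$-injective} if it is a direct summand of each of its $\K$-extensions. For torsion modules this is the relative pure-injectivity of \cite[\S 3]{tor}. We define a cardinal $\rho<H$ and call the $\rho^+$-saturated models \emph{rich}.

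\textbf{Theorems \ref{inj} and \ref{ss}.} \textit{Every rich model is $\K$-injective. Moreover, the following are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some cardinal $\lambda\geq H$.
\item Every limit model of cardinality at least $H$ is $\K$-injective.
\item If $M\lea N$ are rich, then $M\oplus(N/M)^{(J)}$ is $\K$-injective for every set $J$.
\item If $M\lea N$ are rich, then $N/M$ has a perfect decomposition.
\item The union of a chain of rich models is rich.
\item $\K$ has uniqueness of limit models in every cardinal $\lambda\geq H$.
\item $\K$ is $\lambda$-stable for every $\lambda\geq H$.
\end{enumerate}}

Condition (4) takes the place of the relative $\Sigma$-pure-injectivity of \cite{tor}. Condition (5) is a Krull-Schmidt property of a single module. Equivalences between the model-theoretic conditions are known for tame AECs \cite{gv}, \cite{vas}.

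We build on two earlier ideas. One is that AECs can be axiomatized in infinitary logic \cite{kue}, \cite{sv}, \cite{leu}. The other is Shelah's infinitary version of quantifier elimination for modules \cite{sh12} (see also \cite{ban}). We prove the versions that we need. Paolini and Shelah \cite{ps} applied such tools to the stability problem. They found unstable AECs of modules and showed that tame ones with amalgamation are stable. To have limit models, we derive stability without tameness in Lemma \ref{stable}.

There are four further sections. Section 2 fixes notation and collects standard facts. Section 3 introduces cores and proves Theorem \ref{dup}. Section 4 deduces the results on Hanf numbers. Section 5 treats relative injectivity, limit models, and superstability.

\section{Preliminaries}

\subsection{Module theory}
Modules are left modules over an associative ring $R$ with unity. We fix an infinite cardinal $\kappa\geq|R|$. A \emph{tuple} is a sequence of length $\kappa$, and concatenations of tuples are reindexed as tuples.

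Let $\chi\geq\kappa$. A \emph{$\chi$-formula} is an existentially quantified system of at most $\chi$ linear equations, possibly with parameters. A conjunction of at most $\chi$ such formulas is again a $\chi$-formula. Over a parameter set of size at most $\chi$ there are at most $2^\chi$ of them in a fixed tuple of free variables.

A \emph{$\chi$-subgroup} $G=G(N)$ of $N^\kappa$ is a subgroup defined by a $\chi$-formula without parameters. These subgroups are preserved by homomorphisms and commute with finite direct sums. A $\chi$-formula with parameters defines the empty set or a coset of a $\chi$-subgroup.

A submodule $X$ of $N$ is \emph{$\chi$-pure} if every system of at most $\chi$ equations with constants in $X$ that is solvable in $N$ is solvable in $X$. Direct summands are $\chi$-pure.

\begin{remark}\label{pure}\
\begin{enumerate}
\item A subset of $N$ of size at most $2^\chi$ lies in a $\chi$-pure submodule of size at most $2^\chi$. This is a closure argument of length $\chi^+$.
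\item If $P\subseteq X\subseteq N$ and $X$ is $\chi$-pure in $N$, then $X/P$ is $\chi$-pure in $N/P$.
\item If $P$ is $\chi$-pure in $N$ and $G$ is a $\chi$-subgroup, then $G(N)$ maps onto $G(N/P)$. Indeed, lift a solution of the defining system from $N/P$ to $N$. The errors lie in $P$, and by purity they can be removed by subtracting elements of $P$.
\end{enumerate}
\end{remark}

We write $\Add(C)$ for the class of direct summands of the direct powers $C^{(J)}$. A \emph{local direct summand} of $X$ is an internal direct sum $\bigoplus_j X_j\subseteq X$ whose finite subsums are direct summands of $X$.

\begin{defin}
$C$ has a \emph{perfect decomposition} if every local direct summand of a module in $\Add(C)$ is a direct summand.
\end{defin}

Such a module is a direct sum of modules with local endomorphism rings. See \cite[\S 1]{as} for this and for equivalent definitions. We use only the definition.

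\subsection{Abstract elementary classes}
Our references are \cite{bal} and \cite{sh09}. If $M\lea N$, we call $M$ a \emph{$\K$-submodel} of $N$. We often use the chain axioms in their form for directed systems: the union of a $\lea$-directed system is a $\K$-extension of each member, and it is a $\K$-submodel of any common $\K$-extension of the members. The last property is called \emph{smoothness}.

$\K$ has \emph{amalgamation in $\lambda$} if all $N_0\lea N_1,N_2$ of cardinality $\lambda$ can be amalgamated. Joint embedding in $\lambda$ is defined similarly. We write $\gS(M)$ for the set of Galois types of single elements over $M$. $\K$ is \emph{$\lambda$-stable} if $|\gS(M)|\leq\lambda$ for all $M\in\K_\lambda$. A model is \emph{$\chi^+$-saturated} if it realizes all Galois types over its $\K$-submodels of size at most $\chi$.

For $M\lea N$ in $\K_\lambda$, we say that $N$ is \emph{universal over} $M$ if every $\K$-extension of $M$ of size $\lambda$ embeds in $N$ over $M$. Let $\alpha<\lambda^+$ be a limit ordinal. A \emph{$(\lambda,\alpha)$-limit model over $M_0$} is the union of a continuous chain $(M_i)_{i<\alpha}$ in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$. Under amalgamation, continuity can be dropped by inserting unions. $\K$ has \emph{uniqueness of limit models in $\lambda$} if there is exactly one limit model of size $\lambda$ up to isomorphism. It is \emph{superstable} if this holds for all large $\lambda$.

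\begin{fact}[{\cite[Ch.~II, \S 1]{sh09}, \cite{bal}}]\label{facts}
Let $\K$ have amalgamation, joint embedding, and no maximal models, and let $\chi,\lambda\geq\LS(\K)$.
\begin{enumerate}
\item $M$ is $\chi^+$-saturated if and only if, whenever $A\lea M$, $A\lea B$ and $|B|\leq\chi$, there is a $\K$-embedding of $B$ into $M$ over $A$. Every model of size at most $\chi$ then embeds in $M$.
\item Suppose $\lambda^\chi=\lambda$. Every model of size $\lambda$ has a $\chi^+$-saturated extension of size $\lambda$. Every subset of size at most $\lambda$ of a $\chi^+$-saturated model lies in a $\chi^+$-saturated $\K$-submodel of size at most $\lambda$.
\item Every model has a $\chi^+$-saturated extension in which all isomorphisms between $\K$-submodels of size at most $\chi$ extend to automorphisms.
\item $\K$ has a limit model of size $\lambda$ if and only if it is $\lambda$-stable. In that case there is a $(\lambda,\alpha)$-limit model over each $M\in\K_\lambda$, for each limit $\alpha<\lambda^+$. It is universal over $M$, and every model of size $\lambda$ embeds in it. Its isomorphism type depends only on $\lambda$ and $\cof(\alpha)$, and it is $\chi^+$-saturated if $\cof(\alpha)>\chi$.
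\end{enumerate}
\end{fact}

\section{Cores and duplication}

From now on $\K$ is an AEC of $R$-modules, $\kappa\geq\LS(\K)\geq|R|+\aleph_0$, and $H=\beth_{(2^\kappa)^+}$. Amalgamation is not assumed in this section.

\subsection{A back-and-forth test}
We first recognize $K$ and $\lea$ by a back-and-forth relation of bounded depth, in the spirit of \cite{kue} and \cite{sv}.

Let $a\in X^\kappa$ and $b\in Y^\kappa$. Write $(X,a)\equiv_\alpha(Y,b)$ if $a$ and $b$ satisfy the same linear equations and the following holds for every $\beta<\alpha$: for each $c\in X^\kappa$ there is $d\in Y^\kappa$ with $(X,ac)\equiv_\beta(Y,bd)$, and the same with $X$ and $Y$ exchanged. This relation passes to subtuples.

Let $X$ be any module and let $A\in\K_{\leq\kappa}$ be a submodule of $X$. Write $\rk_X(A)\geq\alpha$ if, for all $\beta<\alpha$ and $c\in X^\kappa$, there is a submodule $A'\in\K_{\leq\kappa}$ of $X$ containing $c$ with $A\lea A'$ and $\rk_X(A')\geq\beta$. Induction on $\alpha$ gives two properties.
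\begin{itemize}
\item If $A\lea X$, then $\rk_X(A)\geq\alpha$ for all $\alpha$.
\item If $a$ enumerates $A$, $\rk_X(A)\geq\alpha$, and $(X,a)\equiv_{2\alpha}(Y,b)$, then $b$ enumerates a submodule of rank at least $\alpha$ in $Y$. Each step of the rank uses two moves, one for $c$ and one for an enumeration of $A'$.
\end{itemize}

\begin{lemma}\label{rank}
There is $\gamma<(2^\kappa)^+$ such that $A\lea A'$ whenever $A\subseteq A'$ both have rank at least $\gamma$ in some module.
\end{lemma}
\begin{proof}
Consider pairs $A\subseteq A'$ of members of $\K_{\leq\kappa}$. Call a pair \emph{$\alpha$-realized} if both members have rank at least $\alpha$ in some module containing $A'$. Call it \emph{persistent} if it is $\alpha$-realized for all $\alpha<(2^\kappa)^+$. There are at most $2^\kappa$ pairs up to isomorphism. Hence for some $\gamma<(2^\kappa)^+$ every $\gamma$-realized pair is persistent.

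Let $(A_0,A_1)$ be persistent. For each $\alpha<(2^\kappa)^+$, take a module in which both have rank at least $\alpha+1$. In it there is $A_2^\alpha\supseteq A_1$ of rank at least $\alpha$ with $A_0\lea A_2^\alpha$. One isomorphism type over $A_1$, say that of $A_2$, occurs for unboundedly many $\alpha$. So $(A_1,A_2)$ is persistent and $A_0\lea A_2$.

Repeating this gives $A_0\subseteq A_1\subseteq A_2\subseteq\cdots$ with $A_n\lea A_{n+2}$ for all $n$. The even and odd subchains have the same union, which is a $\K$-extension of both $A_0$ and $A_1$. By coherence, $A_0\lea A_1$.
\end{proof}

Fix such a $\gamma$ and let $\delta=2\gamma+2$.

\begin{lemma}\label{bf}
Assume $X\in K$ and $(X,a)\equiv_\delta(Y,b)$. Then $Y\in K$. If $a$ enumerates a $\K$-submodel of $X$, then $b$ enumerates a $\K$-submodel of $Y$.
\end{lemma}
\begin{proof}
Given $d\in Y^\kappa$, match it with some $c\in X^\kappa$. Enumerate a $\K$-submodel of $X$ containing $c$, and match this enumeration in $Y$. These two moves leave depth $2\gamma$, so $d$ lies in a submodule of rank at least $\gamma$ in $Y$. By Lemma \ref{rank}, the submodules of rank at least $\gamma$ therefore form a $\lea$-directed system with union $Y$. Thus $Y\in K$ and all of them are $\K$-submodels of $Y$. If $a$ enumerates a $\K$-submodel of $X$, then $b$ enumerates one of them.
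\end{proof}

\subsection{Cores}
The next notion isolates the covering argument behind \cite{sh12}.

\begin{defin}
Let $\chi\geq\kappa$. A subset $I$ of $N$ is a \emph{$\chi$-test set} if for every $x\in N^\kappa$ there is a sequence $(d_i)_{i<(2^\chi)^+}$ in $I^\kappa$ such that each $\chi$-subgroup $G$ satisfies one of the following.
\begin{enumerate}
\item[(A)] $d_i\in x+G$ for all $i$.
\item[(B)] $x\notin G$, and the $d_i$ are pairwise incongruent modulo $G$.
\end{enumerate}
We say that such a sequence \emph{approximates} $x$.
\end{defin}

\begin{lemma}\label{test}\
\begin{enumerate}
\item Every module $N$ has a $\chi$-test set of size at most $2^{2^\chi}$.
\item Let $I$ be a $\chi$-test set and $G$ a $\chi$-subgroup. If at most $2^\chi$ cosets of $\chi$-subgroups cover $G\cap I^\kappa$, then they cover $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The \emph{pattern} of $x$ over $E\subseteq N^\kappa$ is the set of pairs $(e,G)$ with $e\in E$, $G$ a $\chi$-subgroup, and $x-e\in G$. If $|E|\leq2^\chi$, there are at most $2^{2^\chi}$ patterns over $E$. A closure argument of length $(2^\chi)^+$ gives a set $I\ni0$ of size at most $2^{2^\chi}$ with the following property: over each $E\subseteq I^\kappa$ of size at most $2^\chi$, every pattern realized in $N^\kappa$ is realized in $I^\kappa$.

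Given $x$, choose $e_G\in(x+G)\cap I^\kappa$ whenever this set is non-empty. Recursively choose $d_i\in I^\kappa$ with the same pattern as $x$ over the $e_G$ and the earlier $d_j$. If $e_G$ exists, then (A) holds. Otherwise $x\notin G$ and $x-d_j\notin G$ for all $j$, so (B) holds.

(2) Suppose $x\in G$ is not covered, and let $(d_i)$ approximate $x$. Then every $d_i$ lies in $G$. A coset from the family contains no $d_i$ if its subgroup satisfies (A), and at most one if it satisfies (B). So some $d_i\in G\cap I^\kappa$ is not covered.
\end{proof}

Let $\theta_0=\kappa$ and $\theta_{\alpha+1}=\beth_3(\theta_\alpha)$, taking suprema at limits. Put $\xi_\alpha=2^{\theta_\alpha}$ and
\[ \theta=\theta_\delta,\qquad \nu=2^\theta,\qquad \rho=2^\nu. \]
Since $\delta<(2^\kappa)^+$, we have $2^\rho<H$.

\begin{defin}
A \emph{core} of a module $N$ is a $\theta$-pure submodule that contains, for each $\alpha<\delta$, a $\xi_\alpha$-test set of $N$ of size at most $\theta_{\alpha+1}$.
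\end{defin}

\begin{remark}\label{cores}
By Lemma \ref{test} and Remark \ref{pure}, every module has a core of size at most $\nu$. If $P$ is a core of $N$ and $X\supseteq P$ is $\theta$-pure in $N$, then $X$ is a core of $N$ and $P$ is a core of $X$.
\end{remark}

\begin{theorem}\label{tv}
Let $P$ be a core of $N$. If one of $P,N$ belongs to $K$, then both do and $P\lea N$.
\end{theorem}
\begin{proof}
Let $I_\alpha\subseteq P$, for $\alpha<\delta$, be the test sets. By purity they are also test sets of $P$. For $\alpha\leq\delta$, let $\Phi_\alpha$ be the set of $\theta_\alpha$-formulas with parameters in $\bigcup_{\beta<\alpha}I_\beta$. Then $|\Phi_\alpha|\leq\xi_\alpha$.

Let $X,Y$ be $P,N$ in either order. We show by induction on $\alpha\leq\delta$ that if $a\in X^\kappa$ and $b\in Y^\kappa$ satisfy the same formulas of $\Phi_\alpha$, then $(X,a)\equiv_\alpha(Y,b)$. Given $\beta<\alpha$ and $c\in X^\kappa$, it suffices to find $d\in Y^\kappa$ such that $ac$ and $bd$ satisfy the same formulas of $\Phi_\beta$. Suppose there is no such $d$.

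Let $\psi(u,v)$ be the conjunction of the formulas of $\Phi_\beta$ true of $ac$, and let $\Psi$ be the set of the remaining formulas of $\Phi_\beta$. Since $\exists v\,\psi$ belongs to $\Phi_\alpha$, there is $d_0$ with $Y\models\psi(b,d_0)$. Let $G$ be the $\xi_\beta$-subgroup obtained from $\psi$ by setting $u$ and all parameters equal to zero. By purity, the set $E=G\cap I_\beta^\kappa$ is the same in $X$ and in $Y$.

For each $e\in E$ we have $Y\models\psi(b,d_0+e)$. By our supposition, $Y\models\varphi_e(b,d_0+e)$ for some $\varphi_e\in\Psi$. As $|E|\leq\theta_{\beta+1}$, the formula
\[ \exists v\Big(\psi(u,v)\wedge\bigwedge_{e\in E}\varphi_e(u,v+e)\Big) \]
belongs to $\Phi_{\beta+1}\subseteq\Phi_\alpha$. It holds of $b$, so it holds of $a$. Let $c_0\in X^\kappa$ be a witness for $v$. The non-empty sets among
\[ \{w\in X^\kappa: X\models\varphi(a,c_0+w)\}\qquad(\varphi\in\Psi) \]
are at most $\xi_\beta$ cosets of $\xi_\beta$-subgroups, and they cover $E$. By Lemma \ref{test} they cover $G(X)$, which contains $c-c_0$. So $ac$ satisfies a member of $\Psi$, a contradiction.

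Since $P$ is $\theta$-pure in $N$, it follows that $(P,a)\equiv_\delta(N,a)$ for all $a\in P^\kappa$. By Lemma \ref{bf}, both modules lie in $K$ and every $\K$-submodel of $P$ of size at most $\kappa$ is a $\K$-submodel of $N$. Smoothness gives $P\lea N$.
\end{proof}

\begin{theorem}\label{dup}
If $N\in K$ and $P$ is a core of $N$, then $N\oplus(N/P)^{(J)}\in K$ and $N\lea N\oplus(N/P)^{(J)}$ for every set $J$.
\end{theorem}
\begin{proof}
We first show that $P$ is a core of $Y=N\oplus N/P$. It is $\theta$-pure in $Y$, because $N$ is a direct summand. Fix $\alpha<\delta$, put $\xi=\xi_\alpha$, and let $I\subseteq P$ be a $\xi$-test set of $N$ of size at most $\theta_{\alpha+1}$. We check that $I+I$ is a $\xi$-test set of $Y$.

Let $x=(x_1,\bar x_2)\in Y^\kappa$. The intersection of all $\xi$-subgroups containing $\bar x_2$ is a $2^\xi$-subgroup, and $2^\xi\leq\theta$. By Remark \ref{pure}.(3), we can lift $\bar x_2$ to $x_2\in N^\kappa$ so that, for every $\xi$-subgroup $G$,
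\[ \bar x_2\in G(N/P)\iff x_2\in G(N). \]
Let $(e_i)$ and $(f_i)$ be sequences in $I^\kappa$ approximating $x_1$ and $x_2$ in $N$. Call $G$ \emph{moving} if $\bar x_2\notin G(N/P)$. In that case no tuple from $P$ is congruent to $x_2$ modulo $G(N)$, so the $f_j$ are pairwise incongruent modulo $G(N)$.

Recursively choose $d_i=e_i+f_{j(i)}$ so that $d_i-d_{i'}\notin G(N)$ for all $i'<i$ and all moving $G$. This is possible because each of the at most $2^\xi$ pairs $(i',G)$ excludes at most one value of $j(i)$.

We claim that $(d_i)$ approximates $x$ in $Y$. If $G$ is moving, then (B) holds by construction. If it is not, then $x_2$ and all the $f_j$ lie in $G(N)$, so $d_i\equiv e_i$ modulo $G(N)$. As $\bar x_2\in G(N/P)$, whichever of (A) and (B) holds for $x_1$ and $(e_i)$ in $N$ holds for $x$ and $(d_i)$ in $Y$. Thus $P$ is a core of $Y$.

Applying this to $Y$ and iterating, $P$ is a core of $N\oplus(N/P)^n$ for $n=1,3,7,\dots$, and hence for every finite $n$ by Remark \ref{cores}. So if $J_0\subseteq J_1$ are finite subsets of $J$, then $N\oplus(N/P)^{(J_0)}$ is a core of $N\oplus(N/P)^{(J_1)}$. By Theorem \ref{tv} these modules form a $\lea$-directed system, and its union is $N\oplus(N/P)^{(J)}$.
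\end{proof}

\section{Hanf numbers}

Theorem \ref{dup} applies to diagrams of models as well, because they are modules over a larger ring.

\begin{theorem}\label{down}
Let $H\leq\mu\leq\lambda$.
\begin{enumerate}
\item Every model of cardinality $\mu$ has a proper $\K$-extension of cardinality $\lambda$.
\item If $\K$ has amalgamation in $\lambda$, then it has amalgamation in $\mu$.
\item If $\K$ has joint embedding in $\lambda$, then it has joint embedding in $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N\in\K_\mu$ and take a core $P$ with $|P|\leq\nu<\mu$. Then $N/P$ has size $\mu$, so $N\oplus(N/P)^{(\lambda)}$ is as required.

(2) Diagrams $N_1\leftarrow N_0\rightarrow N_2$ of $R$-modules are the modules over a ring of $3\times3$ triangular matrices with entries in $R$. Submodules, quotients, and direct sums are computed componentwise. Let $\K'$ consist of the diagrams whose two arrows are $\K$-embeddings, ordered by $\lea$ in each component. Smoothness in $\K$ shows that $\K'$ is closed under unions of chains. To enclose a subset in a small subdiagram, first choose a $\K$-submodel of $N_0$ and then choose $\K$-submodels of $N_1$ and $N_2$ containing its images. The other axioms hold componentwise. Hence $\K'$ is an AEC of modules with $\LS(\K')\leq\kappa$.

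Let $N=(N_0,N_1,N_2)\in\K'$ have all three components of size $\mu$. Apply Section 3 to $\K'$ and take a core $P=(P_0,P_1,P_2)$ of size less than $H$. By Theorem \ref{dup}, the diagram $N'=N\oplus(N/P)^{(\lambda)}$ is a $\K'$-extension of $N$. Each $N_\ell/P_\ell$ has size $\mu$, so all three components of $N'$ have size $\lambda$. Therefore $N'$ has an amalgam, and it restricts to an amalgam of $N$.

(3) By (1), two models of size $\mu$ extend to models of size $\lambda$, which embed in a common model.
\end{proof}

We obtain Grossberg's conjecture for modules.

\begin{cor}\label{hanf}
For every infinite $\kappa$ there is a cardinal $\mu(\kappa)$ with the following property. If $\K$ is an AEC of modules with $\LS(\K)\leq\kappa$, and $\K$ has amalgamation in some $\lambda\geq\mu(\kappa)$, then it has amalgamation in every $\lambda\geq\beth_{(2^\kappa)^+}$. The same holds for joint embedding.
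\end{cor}
\begin{proof}
Such an AEC is determined by its ring and its restriction to models of size at most $\kappa$. So, up to isomorphism of the ring, these classes form a set. For each class that fails amalgamation in some cardinal at least $H$, take the least such cardinal. Do the same for joint embedding, and let $\mu(\kappa)$ be the supremum of $H$ and all these cardinals. By Theorem \ref{down}, a class that fails one of the properties in a cardinal at least $H$ fails it in every $\lambda\geq\mu(\kappa)$.
\end{proof}

The downward transfer has an explicit threshold, but the proof gives no formula for $\mu(\kappa)$. We leave the following open.

\begin{question}
Does ZFC prove that one can take $\mu(\kappa)=\beth_{(2^\kappa)^+}$?
\end{question}

\section{Limit models and superstability}

The following hypothesis is in force throughout this section.

\begin{hypothesis}
$\K$ has amalgamation, joint embedding, and no maximal models.
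\end{hypothesis}

\subsection{Relative injective models}

\begin{defin} Let $M\in K$.
\begin{itemize}
\item $M$ is \emph{$\K$-injective} if it is a direct summand of every $\K$-extension.
\item $M$ is \emph{$\chi$-closed} if it is $\chi$-pure in every $\K$-extension.
\item $M$ is \emph{rich} if it is $\rho^+$-saturated.
\end{itemize}
\end{defin}

Rich models are $\rho$-closed by Fact \ref{facts}.(1). By amalgamation, a $\chi$-pure $\K$-submodel of a $\chi$-closed model is $\chi$-closed. Above a rich model, the relation $\lea$ can be verified algebraically.

\begin{lemma}\label{crit}
Let $M\lea Z$ with $M$ rich and $Z$ $\theta$-closed. If $X\supseteq M$ is a $\theta$-pure submodule of $Z$, then $M\lea X\lea Z$. In particular, this holds for every direct summand of $Z$ containing $M$.
\end{lemma}
\begin{proof}
Extend $Z$ to a model $Z'$ as in Fact \ref{facts}.(3), with $\chi=\rho$. Let $P$ be a core of $Z'$ of size at most $\nu$. Then $P\lea Z'$ by Theorem \ref{tv}. As $P$ embeds in $M$, an automorphism of $Z'$ moves $P$ into $M$. So $X$ contains a core of $Z'$. It is also $\theta$-pure in $Z'$, hence is itself a core. Now apply Theorem \ref{tv} and coherence.
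\end{proof}

The closure argument in the next lemma is modelled on the proof of local character in \cite[4.14]{m3}.

\begin{lemma}\label{split}
Let $\chi\geq\kappa$ and let $Y$ be $2^\chi$-pure in a module $Z$. Every $S\subseteq Z$ of size at most $2^\chi$ lies in a $\chi$-pure submodule of the form $Y\oplus D$ with $|D|\leq2^\chi$.
\end{lemma}
\begin{proof}
Consider systems $\ell(z)=a+y$ of at most $\chi$ equations. A closure argument of length $\chi^+$ gives a submodule $A\supseteq S$ of size at most $2^\chi$ with the following property. If such a system is solvable in $Z$, with $a$ from $A$ and $y$ from $Y$, then $\ell(z_0)=a+y_0$ for some $z_0$ from $A$ and $y_0$ from $Y$.

In this situation $\ell(z)=y-y_0$ is solvable in $Z$, hence in $Y$. Adding $z_0$ solves the original system in $Y+A$. So $Y+A$ is $\chi$-pure.

The additive and scalar relations of $A$, with the elements of $A\cap Y$ as constants, form a system of at most $2^\chi$ equations. Solving it in $Y$ gives a homomorphism $f:A\to Y$ that fixes $A\cap Y$. Then $Y+A=Y\oplus D$ for $D=(1-f)[A]$.
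\end{proof}

\begin{theorem}\label{inj}
Every rich model is $\K$-injective.
\end{theorem}
\begin{proof}
Let $M$ be rich. We build a highly saturated extension of $M$ in which $M$ is a direct summand.

\underline{Step 1.} Let $M\lea Z$ with $Z$ rich, and put $T=M\oplus Z/M$. We show that $M\lea T$ and that $T$ is $\nu$-closed.

Let $\mathcal X$ be the family of $\nu$-pure submodules of $Z$ of the form $M\oplus D$ with $|D|\leq\rho$. By Lemma \ref{split}, its union is $Z$ and any $\rho$ members have an upper bound. By Lemma \ref{crit}, each $X\in\mathcal X$ is a $\nu$-closed $\K$-extension of $M$. So is $T_X=M\oplus X/M$, which is isomorphic to $X$ over $M$. If $X\subseteq X'$ are in $\mathcal X$, then $T_X$ is $\nu$-pure in $T_{X'}$, so $T_X\lea T_{X'}$ by Lemma \ref{crit}. Hence $T=\bigcup_XT_X$ is a $\K$-extension of $M$. Any $\nu$ constants from $T$ lie in some $T_X$, so $T$ is $\nu$-closed.

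\underline{Step 2.} With $Z$ and $T$ as above, suppose $X=M\oplus Q$ is $\theta$-pure in $Z$. The map
\[ j:X\to T,\qquad j(m+q)=(m,q+M), \]
is an isomorphism onto the $\theta$-pure submodule $M\oplus X/M$. By Lemma \ref{crit}, it is a $\K$-embedding.

\underline{Step 3.} Let $M\lea N$ and $\mu=|N|$. We build a continuous $\lea$-chain $Y_i=M\oplus Q_i$, for $i<\mu^+$, with $Q_0=0$ and the $Q_i$ increasing. For non-limit $i$ we require that $Y_i$ is $\nu$-closed and that every type over $Y_i$ is realized in $Y_{i+1}$.

Given $Y_i$, choose a rich extension $Z$ of $Y_i$ realizing all types over $Y_i$, and let $T=M\oplus Z/M$. Define $j:Y_i\to T$ by the formula in Step 2. If $i$ is not a limit, then $Y_i$ is $\nu$-pure in $Z$, so $j$ is a $\K$-embedding. If $i$ is a limit, this applies to each $j\rest Y_{l+1}$ with $l<i$, so $j$ is a $\K$-embedding by smoothness. Identify $Y_i$ with its image, and set $Y_{i+1}=T$ and $Q_{i+1}=Z/M$.

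Suppose $i$ is not a limit and $b\in Z$. By Lemma \ref{split}, $b$ lies in a $\theta$-pure submodule $Y_i\oplus D$, which is a $\K$-submodel of $Z$ by Lemma \ref{crit}. By Step 2, $j$ extends to a $\K$-embedding of $Y_i\oplus D=M\oplus(Q_i\oplus D)$ into $T$. So $\gtp(b/Y_i;Z)$ is realized in $Y_{i+1}$, and the construction is complete.

The union $Y$ of the chain is $\mu^+$-saturated and has $M$ as a direct summand. By Fact \ref{facts}.(1), $N$ embeds in $Y$ over $M$. Hence $M$ is a direct summand of $N$.
\end{proof}

\begin{lemma}\label{stable}
If every model of size $\lambda\geq\rho$ has a rich extension of size $\lambda$, then $\K$ is $\lambda$-stable. In particular, $\K$ is $\lambda$-stable whenever $\lambda^\rho=\lambda$.
\end{lemma}
\begin{proof}
Types extend to larger models, so it is enough to count types over a rich $Y\in\K_\lambda$. Let $b$ lie in a rich extension $Z$ of $Y$. By Lemmas \ref{split} and \ref{crit}, $b=y+d\in Y\oplus D\lea Z$ with $|D|\leq\nu$. The type of $b$ over $Y$ is determined by $y$ and the isomorphism type of $(D,d)$. There are at most $\lambda\cdot2^\nu=\lambda$ possibilities.
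\end{proof}

\subsection{Complements and limit models}
Since $K$ need not be closed under direct sums, we take direct sums of quotients instead.

\begin{defin}
A module is a \emph{complement} if it is isomorphic to $N/M$ for some rich $M\lea N$.
\end{defin}

By Theorem \ref{inj}, $C$ is a complement if and only if $M\lea M\oplus C$ for some $M$ such that both modules are rich.

A \emph{$\rho$-system} between two modules is a non-empty family of isomorphisms between submodules of size at most $\rho$, in which each member can be extended to include any given $\rho$ elements in its domain or in its range. Tuples matched by a member are $\equiv_\delta$-equivalent.

\begin{remark}\label{systems}\
\begin{enumerate}
\item Suppose there is a $\rho$-system between $X\in K$ and $X'$. By Lemma \ref{bf} and smoothness, $X'\in K$, and each member sends the $\K$-submodels in its domain to $\K$-submodels, in both directions. Consequently, if $X$ is rich then so is $X'$: transport a small $\K$-submodel of $X'$ to $X$, realize the required type there, and transport the realization back.
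\item If $M$ and $M'$ are rich, the isomorphisms $f$ between their $\K$-submodels of size at most $\rho$ form a $\rho$-system. For any module $Q$, the maps $f\oplus\mathrm{id}_{Q_0}$, where $Q_0\subseteq Q$ is a submodule of size at most $\rho$, form a $\rho$-system between $M\oplus Q$ and $M'\oplus Q$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{add}
If $Y$ is rich and $C$ is a complement, then $Y\oplus C$ is rich and $Y\lea Y\oplus C$. Hence complements are closed under finite direct sums.
\end{lemma}
\begin{proof}
Take rich $M\lea M\oplus C$ and the $\rho$-system between $M\oplus C$ and $Y\oplus C$ from Remark \ref{systems}. It shows that $Y\oplus C$ is rich. Each $A\lea Y$ of size at most $\rho$ is the image under a member of a $\K$-submodel of $M$, so $A\lea Y\oplus C$. Smoothness gives $Y\lea Y\oplus C$.
\end{proof}

\begin{lemma}\label{local}
Let $M\lea Z$ be rich, and let $Y$ be the union of a directed family of direct summands of $Z$ containing $M$. Then $Y\lea Z$, and the following hold.
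\begin{enumerate}
\item Every homomorphism $h:Y\to Z$ fixing $M$ pointwise extends to an endomorphism of $Z$.
\item Let $b\in Z$, and suppose that some endomorphism $k$ of $Z$ fixes $Y$ pointwise and has $k(b)\in Y$. Then $\gtp(b/A;Z)$ is realized in $Y$ for every $A\lea Y$ of size at most $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Y\lea Z$ by Lemma \ref{crit} and smoothness. For a retraction $\pi:Z\to M$ with kernel $C$, the external direct sum $Z\oplus C$ is a rich extension of $Z$ by Lemma \ref{add}.

(1) Fix such a $\pi$, and define $e:Y\to Z\oplus C$ by $e(y)=(h(y),y-\pi(y))$. Let $X$ be in the family. Then $X=M\oplus(X\cap C)$, and $X\cap C$ is a direct summand of $C$. The map $e$ sends $X$ isomorphically onto the sum of $M$ and the graph of $h\rest(X\cap C)$. This is a direct summand of $Z\oplus C$ containing $M$. So $e\rest X$ is a $\K$-embedding by Lemma \ref{crit}, and $e$ is one by smoothness.

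By amalgamation, $e$ extends to a $\K$-embedding of $Z$ into a $\K$-extension of $Z\oplus C$. Compose it with a retraction onto $Z\oplus C$, which exists by Theorem \ref{inj}, and then with the projection onto $Z$. The result extends $h$.

(2) Let $y=k(b)$. Replacing a retraction $\pi$ by $\pi k$, we may assume that $\pi(b)=\pi(y)$. The homomorphism $g=(1-\pi)(1-k):Z\to C$ vanishes on $Y$ and sends $b$ to $b-y$. Define
\[ e:Z\to Z\oplus C,\qquad e(z)=(z-g(z),g(z)). \]
Adding the two coordinates is a left inverse of $e$, and $e$ fixes $Y$ pointwise. So $e$ is a $\K$-embedding by Lemma \ref{crit}. Also $e(b)=(y,b-y)$ lies in $Y\oplus C$. This module is a directed union of direct summands of $Z\oplus C$ containing $M$, hence a $\K$-submodel. Thus $e(b)$ realizes $\gtp(b/Y;Z)$ in $Y\oplus C$.

Write $Y=M\oplus Q$, so that $Y\oplus C=(M\oplus C)\oplus Q$. Both $M$ and $M\oplus C$ are rich, and $M\lea M\oplus C$. So the $\rho$-system of Remark \ref{systems} between $Y\oplus C$ and $Y$ has a member that is the identity on $A$. Extend this member to cover a $\K$-submodel of size at most $\rho$ containing $A$ and $e(b)$. The image of $e(b)$ realizes $\gtp(b/A;Z)$ in $Y$.
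\end{proof}

\begin{cor}\label{summand}\
\begin{enumerate}
\item If $M\lea Z$ are rich, then every direct summand of $Z$ containing $M$ is rich.
\item A $\K$-injective model with a rich $\K$-submodel is rich.
\item Direct summands of complements are complements.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), realize the given type in $Z$ and apply Lemma \ref{local}.(2), with $k$ a projection onto the summand. Items (2) and (3) follow from (1).
\end{proof}

We can now describe the limit models.

\begin{theorem}\label{limit}
Let $\K$ be $\lambda$-stable with $\lambda\geq H$, and let $L$ be the $(\lambda,\rho^+)$-limit model.
\begin{enumerate}
\item There is a complement $E$ of size at most $\lambda$ such that every complement of size at most $\lambda$ is isomorphic to a direct summand of $E$. For every rich $Y\in\K_\lambda$, the model $Y\oplus E$ is universal over $Y$.
\item $L\oplus C\cong L$ for every complement $C$ of size at most $\lambda$.
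\item A limit model of size $\lambda$ is $\K$-injective if and only if it is isomorphic to $L$. This holds for every $(\lambda,\alpha)$-limit model with $\cof(\alpha)>\rho$.
\item The $(\lambda,\omega)$-limit model is $L\oplus E^{(\omega)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Fact \ref{facts}.(4), $L$ is rich, and every model of size $\lambda$ has a rich extension of size $\lambda$ that is universal over it. So we can insert rich models between consecutive terms of the chain defining a limit model. Keeping every second one, we see that each limit model of size $\lambda$ is the union of a chain of rich models, each universal over the preceding one.

(1) Let $Y'\lea Y'\oplus E$ be any rich models of size $\lambda$ with the second universal over the first. If $C$ is a complement of size at most $\lambda$, then the rich model $Y'\oplus C$ embeds in $Y'\oplus E$ over $Y'$. Its image is a direct summand by Theorem \ref{inj}. Hence $C$ is isomorphic to a direct summand of $E$.

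Now let $Y\in\K_\lambda$ be rich. Every extension of $Y$ of size $\lambda$ lies in a rich one of size $\lambda$, which has the form $Y\oplus C$. This embeds in $Y\oplus E$ over $Y$ as a direct summand, and the embedding is a $\K$-embedding by Lemma \ref{crit}.

(2) Write $L=\bigcup_{i<\rho^+}Y_i$ as in the first paragraph, with $Y_{i+1}=Y_i\oplus E_i$. The rich models $Y_i\oplus C$ form a $\lea$-chain by Lemma \ref{crit}. The proof of (1) applies to each $E_i$, so $Y_{i+1}\oplus C$ is universal over $Y_i\oplus C$. Thus $L\oplus C$ is a $(\lambda,\rho^+)$-limit model.

(3) $L$ is $\K$-injective by Theorem \ref{inj}, and so is every $(\lambda,\alpha)$-limit model with $\cof(\alpha)>\rho$. Conversely, let $N$ be a $\K$-injective limit model of size $\lambda$. Then $L$ embeds in $N$, so $N$ is rich by Corollary \ref{summand}. Hence $N\cong L\oplus C$ for a complement $C$, and $N\cong L$ by (2).

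(4) Apply (1) to the chain $(L\oplus E^n)_{n<\omega}$.
\end{proof}

\subsection{Superstability}
If $M\lea N$ are rich, then $M\oplus(N/M)^{(J)}$ is a $\K$-extension of $M$, being the directed union of the rich models given by the finite subsets of $J$. So condition (4) below is meaningful.

\begin{theorem}\label{ss}
The following are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some cardinal $\lambda\geq H$.
\item Every limit model of cardinality at least $H$ is $\K$-injective.
\item If $M\lea N$ are rich, then $M\oplus(N/M)^{(J)}$ is $\K$-injective for every set $J$.
\item If $M\lea N$ are rich, then $N/M$ has a perfect decomposition.
\item The union of a $\lea$-chain of rich models is rich.
\item $\K$ has uniqueness of limit models in every cardinal $\lambda\geq H$.
\item $\K$ is $\lambda$-stable for every $\lambda\geq H$.
\end{enumerate}
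\end{theorem}
\begin{proof}
$(7)\Rightarrow(1)\Rightarrow(2)$: Immediate from the definitions.

$(2)\Rightarrow(4)$: $\K$ is $\lambda$-stable, so we may take $L$ and $E$ as in Theorem \ref{limit}. We show by induction on $\alpha\leq\lambda$ that $L\oplus E^{(\alpha)}\cong L$. The successor step is Theorem \ref{limit}.(2). At a limit step the module is a limit model by Theorem \ref{limit}.(1), so uniqueness applies. Thus $E^{(\lambda)}$ is a complement.

Let $M\lea N=M\oplus C$ be rich. Every subset of $C$ of size at most $2^\rho$ lies in a direct summand $C_0$ of $C$ of size at most $2^\rho$. To see this, use Fact \ref{facts}.(2) and a chain of length $\rho^+$ to find a rich $N_0\lea N$ of size at most $2^\rho$ that contains the subset and is closed under the projection onto $C$. Then $N_0=(N_0\cap M)\oplus(N_0\cap C)$ is a direct summand of $N$, so $C_0=N_0\cap C$ works.

For such a $C_0$ and for $J_0\subseteq J$ with $|J_0|\leq\rho$, the module $C_0^{(J_0)}$ is isomorphic to a direct summand of $E^{(\lambda)}$. Hence $M\oplus C_0^{(J_0)}$ is rich. Inclusions between these models split, so they are $\K$-embeddings, and any $\rho$ of the models have an upper bound. Their union $M\oplus C^{(J)}$ is therefore rich, and it is $\K$-injective by Theorem \ref{inj}.

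$(4)\Rightarrow(5)$: Let $C=N/M$. By (4) and Corollary \ref{summand}, every module in $\Add(C)$ is a complement. Let $U=\bigoplus_jX_j$ be a local direct summand of $X\in\Add(C)$. Then $U\in\Add(C)$, so $M\oplus U$ and $M\oplus X$ are rich. By Lemma \ref{local}, $M\oplus U\lea M\oplus X$. This inclusion splits by Theorem \ref{inj}, so $U$ is a direct summand of $X$.

$(5)\Rightarrow(6)$: Let $(Y_i)_{i<\sigma}$ be a chain of rich models with union $Y$. By induction on $\sigma$, we may assume that it is continuous. Write $Y_{i+1}=Y_i\oplus C_i$, so that $Y=Y_0\oplus\bigoplus_iC_i$. Let $Z$ be a rich extension of $Y$. Each $Y_i$ is a direct summand of $Z$, so $Y/Y_0\cong\bigoplus_iC_i$ is a local direct summand of $Z/Y_0$. By (5) it is a direct summand. As $Y_0$ is a direct summand of $Z$, so is $Y$. Corollary \ref{summand} shows that $Y$ is rich.

$(6)\Rightarrow(8)$: We show by induction on $\lambda\geq2^\rho$ that a subset of size at most $\lambda$ of a rich model lies in a rich $\K$-submodel of size at most $\lambda$. For $\lambda=2^\rho$ this is Fact \ref{facts}.(2). For larger $\lambda$, enumerate the subset and cover its initial segments by an increasing chain of rich $\K$-submodels, the $i$-th of size at most $|i|+2^\rho$. The union is rich by (6). Now apply Lemma \ref{stable}.

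$(6)\Rightarrow(3)$: By the first paragraph of the proof of Theorem \ref{limit}, such a limit model is the union of a chain of rich models. So it is rich, hence $\K$-injective.

$(6)\Rightarrow(7)$: We have just obtained (8) and (3). The first gives existence, and the second gives uniqueness by Theorem \ref{limit}.(3).

$(3)\Rightarrow(2)$: Take $\lambda=\lambda^\rho\geq H$ and use Lemma \ref{stable} and Theorem \ref{limit}.(3).

$(8)\Rightarrow(6)$: We count types over a tree, following Shelah's classical method. Suppose $(Y_\alpha)_{\alpha<\sigma}$ is a chain of rich models whose union $Y$ is not rich, with $\sigma$ minimal. Then $\sigma$ is an infinite regular cardinal, and we may assume that the chain is continuous. Write $Y_{\alpha+1}=Y_\alpha\oplus C_\alpha$. Let $\lambda=\beth_\sigma(|Y|+H)$, so that $\lambda^{<\sigma}=\lambda<\lambda^\sigma$.

For each $\alpha<\sigma$ and each $t\in{}^{\alpha+1}\lambda$, take a copy $C_t$ of $C_\alpha$. For $\eta\in{}^\sigma\lambda$, put
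\[ Y^*=Y_0\oplus\bigoplus_tC_t,\qquad Y^\eta=Y_0\oplus\bigoplus_{\alpha<\sigma}C_{\eta\rest(\alpha+1)}. \]
The finite subsums containing $Y_0$ form a $\lea$-directed system of rich models by Lemma \ref{add}. Hence $Y^\eta\lea Y^*\in K$ and $|Y^*|\leq\lambda$. These finite subsums are direct summands of every rich extension of $Y^*$, so Lemma \ref{local} applies to $Y^*$ and to each $Y^\eta$, with $M=Y_0$. Let $i_\eta:Y\to Y^\eta$ be the canonical isomorphism.

Fix $p\in\gS(Y)$ and extend each $i_\eta(p)$ to a type over $Y^*$. By $\lambda$-stability two of these extensions coincide. So there are $\eta\neq\zeta$, a rich extension $Z$ of $Y^*$, and $b\in Z$ realizing both $i_\eta(p)$ and $i_\zeta(p)$. Let $\alpha$ be least with $\eta(\alpha)\neq\zeta(\alpha)$. Then $Y'=Y^\eta\cap Y^\zeta=i_\eta[Y_\alpha]$ is a rich $\K$-submodel of $Z$. We choose three endomorphisms of $Z$.
\begin{itemize}
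\item Since $b$ realizes both types, $i_\zeta i_\eta^{-1}$ extends to a $\K$-embedding of $Z$ into an extension of $Z$ that fixes $b$. Composing with a retraction onto $Z$ gives $f$ with $f[Y^\eta]=Y^\zeta$ and $f(b)=b$.
\item By Lemma \ref{local}.(1), the coordinate projection $Y^*\to Y^\eta$ extends to an endomorphism $h$.
\item Likewise, the coordinate projection $Y^*\to Y'$ extends to an endomorphism $r$. Composing with a retraction onto $Y'$, we may assume $r[Z]\subseteq Y'$.
\end{itemize}
The maps $h$ and $r$ agree on $Y^\zeta$. Therefore $k=h-(h-r)f$ fixes $Y^\eta$ pointwise, and $k(b)=r(b)\in Y^\eta$. Apply Lemma \ref{local}.(2) and transport the result along $i_\eta$. It follows that $p\rest A$ is realized in $Y$ for every $A\lea Y$ of size at most $\rho$. Every type over such an $A$ extends to some $p\in\gS(Y)$, so $Y$ is rich. This is a contradiction.
\end{proof}

\begin{remark}
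The last implication uses only stability in all large cardinals, so that condition is also equivalent to (1)--(8). When the conditions hold, (5) and Theorem \ref{inj} show that every rich extension of a rich model $M$ has the form $M\oplus\bigoplus_jX_j$, where each $X_j$ has a local endomorphism ring.
\end{remark}

\end{document}
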